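\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.76]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cro}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{exam}{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Law}{Law}

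\begin{document}
\title{The optimal accuracy of direct strategy profiles\\ in games with many players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how well an equilibrium of a large game can be implemented in a nearby finite-player game when each player consults only her own payoff function. Chen, Wu and Xu proved that such direct strategy profiles are asymptotically optimal under a continuity condition. We show that (i) if players tolerate a small loss, calibrated to a bound $\eta$ on the distance between the two games, then every equilibrium of every large game can be implemented, ex ante and ex post, with no such condition; and (ii) for Lipschitz payoffs our error bound is optimal up to absolute constants, for every compact metric action space. With $m$ actions and at least $n$ players, the optimal error is of order $\min\{1,\sqrt{\eta\log m}+\sqrt{m/n}\}$. For players who tolerate no loss, we replace the continuity condition by one that is necessary and sufficient.
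\end{abstract}

\tableofcontents
\setlength{\parskip}{4pt}

\section{Introduction}\label{sec-intro}

A game with a continuum of players (a large game) is a model of a finite population, and the distribution of payoff functions that it assumes is only approximately the true one. Suppose that the members of the population know an equilibrium of the model and wish to use it without communicating. How close to an equilibrium of their actual game can they get?

\citet{CWX2024} propose the \emph{direct strategy profile}, in which each player looks up her payoff function in a symmetric equilibrium of the large game and plays what she finds. They prove that these profiles are approximate equilibria, with vanishing error, along sequences of finite-player games converging to the large game. Their theorem assumes that the map from payoff functions to strategies is almost everywhere continuous, and it gives no rate.

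A routing game shows what is at stake. Drivers choose between roads $0$ and $1$. A driver with taste $\theta$ gains $\theta+\frac12-\tau(1)$ from taking road $1$ rather than road $0$, where $\tau(1)$ is the share of traffic on road $1$. In the model, half of the drivers are neutral ($\theta=0$), and the tastes of the others are uniform on $[-1,1]$. In the symmetric equilibrium the neutral drivers toss a coin, the others follow the sign of $\theta$, and $\tau(1)=\frac12$. Now suppose that the supposedly neutral drivers really have a tiny taste $\eta>0$. They all take road $1$, its share jumps to $\frac34$, and each of them could gain almost $\frac14$ by switching.

The remedy is to give up a little optimality. Let a driver take road $1$ with probability $\frac12+\frac{\theta}{2\delta}$, truncated to $[0,1]$. In the model this rule still produces $\tau(1)=\frac12$, and it costs nobody more than $\delta$. In the true population it moves the traffic by at most $\eta/(4\delta)$. The choice $\delta=\sqrt\eta$ gives an error of order $\sqrt\eta$.

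Our first main result, Theorem~\ref{thm:main1}, shows that a remedy of this kind always exists. For every large game, every equilibrium action distribution and every bound $\eta$ on the modelling error, there is a rule that reproduces the distribution exactly in the model, uses only nearly optimal actions, and works in all populations within distance $\eta$ of the model. The loss is of order $\Psi(\eta)$, where $\Psi$ is an explicit function that depends on the action space alone and vanishes as $\eta\to0$. Asymptotic optimality, both ex ante and ex post, follows with no assumption on the equilibrium.

Our second main result, Theorem~\ref{thm:main2}, shows that no rule does better in the worst case. For Lipschitz payoffs and at least $n$ players, the smallest error that can be guaranteed is of order $\Psi(\eta)+\kappa(n)$, where $\kappa(n)$ is the sampling error of $n$ independent actions. The constants are absolute, so the result covers all $\eta$, all $n$ and all compact metric action spaces at once. Finally, Theorem~\ref{thm:exact} returns to the original direct strategy profiles and says exactly when they are asymptotically optimal.

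Section~\ref{sec-model} sets up the model and Section~\ref{sec-main} states the main results. Section~\ref{sec-discussion} treats rules that do not use $\eta$ and reviews earlier work. The proofs are in Section~\ref{sec-appendix}.

\section{The basic model}\label{sec-model}

We use the model of \citet{CWX2024}, with metrics added so that errors can be measured. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Unless stated otherwise, $F\asymp F'$ means $cF'\le F\le CF'$.

\subsection{Large games}

The action space $(A,d)$ is a compact metric space with at least two points, scaled to have diameter $1$. The set $\cM(A)$ of Borel probability measures on $A$ carries the Wasserstein distance
\[
W(\tau,\tau')=\sup\Bigl\{\int f\rmd(\tau-\tau') : f \text{ is $1$-Lipschitz}\Bigr\}\le 1 .
\]
A player's characteristic is her payoff function, an element of the space $\cU_A$ of continuous functions on $A\times\cM(A)$ with the sup norm. For distributions on $\cU_A$, let $D(\nu,\nu')$ be the infimum of $\bE[1\wedge\|u-u'\|]$ over couplings of $u\sim\nu$ and $u'\sim\nu'$. Both $W$ and $D$ metrize weak convergence. For $u\in\cU_A$ put
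\begin{align*}
R(u,\mu,\tau)&=\max_{b\in A}u(b,\tau)-\int_A u(a,\tau)\,\mu(\mathrm{d}a),\\
\omega_u(r)&=\sup\{|u(a,\tau)-u(a,\tau')| : a\in A,\ W(\tau,\tau')\le r\}.
\end{align*}
We write $R(u,a,\tau)$ when $\mu=\delta_a$. The function $R$ is jointly continuous, and $\mu$ is a best response of $u$ to $\tau$ if $R(u,\mu,\tau)=0$. We call $u$ \emph{Lipschitz} if $\omega_u(r)\le r$ for all $r$. This puts no restriction on how $u$ depends on the player's own action.

A large game is a measurable map $G$ from an atomless probability space $(I,\mathcal I,\lambda)$ to $\cU_A$. Throughout, $\nu=\lambda G^{-1}$ and $S=\supp\nu$. The game is \emph{Lipschitz} if every $u\in S$ is. A strategy profile is a measurable map $g\colon I\to\cM(A)$, and its societal summary is $s(g)=\int g\rmd\lambda$. It is a Nash equilibrium if $R(G(i),g(i),s(g))=0$ for almost all $i$, in which case $\tau^*=s(g)$ is an \emph{equilibrium action distribution}.

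\subsection{Large finite-player games}

An $n$-player game is a map $G_n\colon I_n=\{1,\dots,n\}\to\cU_A$. We write $u_i=G_n(i)$ and $\nu_n=\frac1n\sum_i\delta_{u_i}$. At a pure profile $x\in A^n$, player $i$ receives $u_i(x_i,s(x))$, where $s(x)=\frac1n\sum_j\delta_{x_j}$. Under a randomized profile $g^n\colon I_n\to\cM(A)$ the actions $x_i\sim g^n(i)$ are drawn independently, and $s(g^n)=\frac1n\sum_i g^n(i)$. The \emph{ex ante} and \emph{ex post regrets} of player $i$ are
\begin{align*}
\Delta_i&=\max_{b\in A}\bE\,u_i\bigl(b,s(b,x_{-i})\bigr)-\bE\,u_i\bigl(x_i,s(x)\bigr),\\
\widehat\Delta_i&=\max_{b\in A}u_i\bigl(b,s(b,x_{-i})\bigr)-u_i\bigl(x_i,s(x)\bigr).
\end{align*}

\begin{defn}[Approximate equilibrium]
The profile $g^n$ is an \emph{$\varepsilon$-Nash equilibrium} if at most $\varepsilon n$ players have $\Delta_i>\varepsilon$. The least such $\varepsilon$ is denoted by $\varepsilon(G_n,g^n)$. A sequence $\{g^n\}$ is \emph{asymptotically optimal ex ante} if $\varepsilon(G_n,g^n)\to0$. It is \emph{asymptotically optimal ex post} if its realizations satisfy $\varepsilon(G_n,x)\to0$ in probability.
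\end{defn}

We call $\{G_n\}$ an \emph{approximating sequence} for $G$ if $D(\nu_n,\nu)\to0$ and $G_n(I_n)\subset S$ for all $n$.

\section{Main results}\label{sec-main}

Fix a large game $G$ and an equilibrium action distribution $\tau^*$.

\begin{defn}[Direct rule]
A \emph{direct rule} for $\tau^*$ is a Borel map $\phi\colon\cU_A\to\cM(A)$ with $\int\phi\rmd\nu=\tau^*$. It induces the \emph{direct strategy profile} $\phi\circ G_n$ in a finite-player game $G_n$. A direct rule is an \emph{auxiliary mapping} if $R(u,\phi(u),\tau^*)=0$ for $\nu$-almost all $u$. It has \emph{tolerance $\delta$} if, for every $u\in\cU_A$, the measure $\phi(u)$ is concentrated on $\{a: R(u,a,\tau^*)\le\delta\}$.
\end{defn}

In these terms, Theorems 1 and 2 of \citet{CWX2024} state that an auxiliary mapping that is almost everywhere continuous on $S$ induces asymptotically optimal profiles along every approximating sequence.

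Our bounds involve two functions of the action space. The first is the sampling error
\[
\kappa(n)=\max_{\tau\in\cM(A)}\bE\,W(\widehat\tau_n,\tau),
\]
where $\widehat\tau_n$ is the empirical measure of $n$ independent draws from $\tau$. The second measures the cost of locating an action by successive choices. A \emph{partition tree} of a finite nonempty set $T\subset A$ is a rooted tree of nonempty subsets of $T$. Its root is $T$, its leaves are the singletons, and every other (internal) node $v$ is partitioned by its $m_v\ge2$ children. With $v$ ranging over internal nodes, let
\[
\gamma(T)=\min_{\text{partition trees}}\ \max_{t\in T}\ \sum_{v\ni t}\bigl(\diam(v)\log m_v\bigr)^{2/3},
\qquad r(T)=\max_{a\in A}d(a,T),
\]
and, for $0<\eta\le1$,
\begin{equation}\label{eq:psi}
\Psi(\eta)=\inf_{T}\Bigl\{r(T)+\sqrt\eta\,\gamma(T)^{3/4}\Bigr\}.
\end{equation}
Since $A$ is compact, $\Psi(\eta)\to0$ as $\eta\to0$. Moreover,
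\begin{equation}\label{eq:psi-basic}
\tfrac14\sqrt\eta\le\Psi(\eta)\le1 .
\end{equation}
The upper bound comes from a singleton $T$. For the lower bound, note that $r(T)<\frac14$ forces $\diam T>\frac12$, and hence $\gamma(T)^{3/4}\ge(\frac12\log2)^{1/2}$.

\begin{thm}\label{thm:main1}
Let $G$ be any large game and $\tau^*$ any equilibrium action distribution of $G$. For each $\eta\in(0,1]$ there is a direct rule $\phi_\eta$ for $\tau^*$, with tolerance $2\Psi(\eta)$, such that
\begin{equation}\label{eq:stable}
W\Bigl(\int\phi_\eta\rmd\nu',\,\tau^*\Bigr)\le C\Psi(\eta)\qquad\text{whenever } D(\nu',\nu)\le\eta .
\end{equation}
These rules have the following properties.
\begin{itemize}
\item[(i)] If $D(\nu_n,\nu)\le\eta_n\to0$, then the profiles $\phi_{\eta_n}\circ G_n$ are asymptotically optimal ex ante and ex post, and their societal summaries converge to $\tau^*$.
\item[(ii)] If $D(\nu_n,\nu)\le\eta$ and the payoff functions in $G_n$ are Lipschitz, then under $\phi_\eta\circ G_n$, for all $y>0$,
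\[
\max_i\Delta_i\le C\bigl(\Psi(\eta)+\kappa(n)\bigr),\qquad
\bP\Bigl(\max_i\widehat\Delta_i>C\bigl(\Psi(\eta)+\kappa(n)\bigr)+2y\Bigr)\le e^{-2ny^2}.
\]
\end{itemize}
\end{thm}

Part (i) applies to every sequence of games converging to $G$, even if their characteristics lie outside $S$. Besides the model and her own payoff function, a player needs to know only the number $\eta_n$. Example~\ref{exam} below shows that knowing $n$ instead is not enough. The bounds in (ii) hold for all players, with no exceptional set.

To state that these bounds are the best possible, we define the \emph{optimal error}
\[
\cE(\eta,n)=\sup_{G,\,\tau^*}\ \inf_{\phi}\ \sup_{G_N}\ \varepsilon(G_N,\phi\circ G_N).
\]
The first supremum is over Lipschitz large games with action space $A$ and their equilibrium action distributions. The infimum is over all direct rules for $\tau^*$, which may be discontinuous and may depend on $\eta$ and $n$. The last supremum is over the \emph{admissible} games: those with $N\ge n$ players, $G_N(I_N)\subset S$ and $D(\nu_N,\nu)\le\eta$.

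\begin{thm}\label{thm:main2}
There are absolute constants $c,C>0$ such that, for every compact metric space $A$ of diameter $1$, every $\eta\in(0,1]$ and every $n\ge1$,
\[
c\bigl(\Psi(\eta)+\kappa(n)\bigr)\le\cE(\eta,n)\le C\bigl(\Psi(\eta)+\kappa(n)\bigr).
\]
\end{thm}

The games used for the lower bound have finitely many characteristics, so they satisfy the continuity condition of \citet{CWX2024}. Imposing that condition therefore does not improve the optimal error. For familiar action spaces the rate is explicit.

\begin{cro}\label{cor}
\leavevmode
\begin{itemize}
\item[(i)] If $A$ consists of $m\ge2$ actions at mutual distance $1$, so that $W$ is the total variation distance, then
\[
\cE(\eta,n)\asymp\min\Bigl\{1,\ \sqrt{\eta\log m}+\sqrt{m/n}\Bigr\}.
\]
\item[(ii)] If $A$ is a ball in a $k$-dimensional normed space, then $\cE(\eta,n)\asymp\min\{1,\sqrt{k\eta}\}+\kappa(n)$.
\item[(iii)] Let $N(r)$ be the largest number of points of $A$ at mutual distances at least $r$, and suppose that $\log N(r)\asymp r^{-p}$ on $(0,1]$. Then $\Psi(\eta)\asymp\sqrt\eta$ if $0<p<1$, and $\Psi(\eta)\asymp\eta^{1/(1+p)}$ if $p>1$. In this part the constants may depend on $A$.
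\item[(iv)] Let $A=\prod_{k\ge0}\{1,\dots,2^{2^k}\}$, where points that first differ in coordinate $k$ are at distance $2^{-k}$. Then $\Psi(\eta)\asymp\sqrt\eta\,\log^{3/4}(1/\eta)$ for small $\eta$.
\end{itemize}
\end{cro}

Part (iv) is an instance of the critical case $p=1$. There all scales contribute equally, and the exponents in \eqref{eq:psi} show up in the rate.

\begin{rmk}[The cost of decentralization]\label{rmk:planner}
Theorem~\ref{thm:main2} remains true if $D$ is replaced by the Prohorov distance. For the upper bound, $D$ is at most twice that distance and $\Psi(1\wedge2\eta)\le\sqrt2\,\Psi(\eta)$. For the lower bound, our perturbations of $\nu$ move every payoff function by at most $\eta/2$.

A planner who knows $G_n$ can do better. If the Prohorov distance is at most $\eta$, she can couple $\nu_n$ with $\nu$ so that partners are within $\eta$ of each other, except with probability $\eta$ \citep{Strassen1965}. She gives each player the average of her partners' strategies under an auxiliary mapping, substituting the player's own best response to $\tau^*$ for distant partners. By Lemmas~\ref{lem:sampling} and~\ref{lem:regret}, the error is at most $C(\eta+\kappa(n))$. Thus decentralization turns $\eta$ into $\Psi(\eta)\ge\frac14\sqrt\eta$.
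\end{rmk}

\section{Discussion}\label{sec-discussion}

Subsection~\ref{subsec-failure} shows that the dependence on $\eta$ in Theorem~\ref{thm:main1} cannot be removed. Subsection~\ref{subsec-exact} characterizes the auxiliary mappings that work without it. Subsection~\ref{subsec-literature} discusses earlier work.

\subsection{Failure of convergence without a bound on the modelling error}\label{subsec-failure}

\citet[Example 1]{CWX2024} exhibit one auxiliary mapping that fails. One might hope that failure can always be avoided by choosing the equilibrium and the mapping well, or by smoothing at a scale that depends on $n$. This is false.

\begin{exam}\label{exam}
Take the routing game of Section~\ref{sec-intro}. Here $A=\{0,1\}$, $u_\theta(a,\tau)=a(\theta+\frac12-\tau(1))$, and $\theta$ has distribution $\frac12\delta_0+\frac12\mathrm{Unif}[-1,1]$. We claim that there are no maps $\phi_n\colon S\to\cM(A)$ such that $\phi_n\circ G_n$ is asymptotically optimal, in either sense, along every approximating sequence.

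Suppose that such maps exist, and let $p_n(\theta)$ be the probability of action $1$ under $\phi_n(u_\theta)$. First give $\lfloor n/2\rfloor$ players the taste $0$, and place the others on an evenly spaced grid in $[-1,1]$. Assume that the expected share of action $1$ tends to $\frac12+z$ along a subsequence. If $z>0$, then action $1$ costs at least $z$ in the limit to the three quarters of the players with $\theta\le0$. By Lemma~\ref{lem:regret}(b), the limiting share is then at most $\frac14$, which is absurd. The case $z<0$ is symmetric.

So the share tends to $\frac12$. By the same lemma, the average of $|p_n(\theta)-\mathbf 1\{\theta>0\}|$ over the grid tends to $0$. In particular, there are $\theta_n\to0$ with $p_n(\theta_n)\to1$. Now change the taste of the first $\lfloor n/2\rfloor$ players to $\theta_n$. This is again an approximating sequence. Along it the share of action $1$ tends to $\frac34$, and the regret of those players tends to $\frac14$, a contradiction.
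\end{exam}

\subsection{Direct strategy profiles without tolerance}\label{subsec-exact}

Let $\overline g$ be an auxiliary mapping for $\tau^*$, and let $\Gamma\subset S\times\cM(A)$ be the closure of the graph of $\overline g|_S$. The section $\Gamma(u)$ consists of the limits of strategies prescribed at or near $u$. Let $\Pi$ be the set of probability measures on $\Gamma$ with first marginal $\nu$. For $\pi\in\Pi$ put $\tau_\pi=\int\mu\rmd\pi(u,\mu)$, and let $\cT=\{\tau_\pi:\pi\in\Pi\}$. This convex set contains $\tau^*$. It consists of the summaries obtained when each characteristic $u$ mixes over $\Gamma(u)$.

\begin{thm}\label{thm:exact}
The following statements are equivalent.
\begin{itemize}
\item[(a)] $\overline g\circ G_n$ is asymptotically optimal ex ante along every approximating sequence.
\item[(b)] $\overline g\circ G_n$ is asymptotically optimal ex post along every approximating sequence.
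\item[(c)] For $\nu$-almost all $u$, every $\mu\in\Gamma(u)$ is a best response of $u$ to every $\tau\in\cT$.
\end{itemize}
They hold if $\overline g|_S$ is almost everywhere continuous. If they hold and $\overline g|_S$ is not almost everywhere continuous, then $\tau^*$ lies on a nondegenerate line segment of equilibrium action distributions.
\end{thm}

Thus the continuity condition is necessary as well as sufficient at an isolated equilibrium action distribution. In general (c) is strictly weaker. For instance, if $I=[0,1]$ and $G(i)\equiv i$, then every auxiliary mapping satisfies (c), however discontinuous it is.

\subsection{Related literature}\label{subsec-literature}

The theory of large games goes back to \citet{S1973} and \citet{M1984}. The closest paper to ours is \citet{CWX2024}, from which we take the question, the model, and the notions of auxiliary mapping and direct strategy profile. Auxiliary mappings exist by the symmetrization theorem of \citet{SSY2020}. On ex post stability in games with many players, see \citet{Kalai2004}, \citet{CP2012} and \citet{DK2015}.

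\citet{CP2022} show that finite-player games near a large game have approximate equilibria near any given equilibrium. Those profiles may depend on the whole finite-player game, as in Remark~\ref{rmk:planner}, whereas a direct rule must serve all nearby games at once. In mean field games, \citet{DT2026} obtain guarantees that are uniform over players. In their static model they assume that the joint empirical distribution of initial states and prescribed actions converges, as it does under independent sampling. That convergence is what can fail for an arbitrary approximating sequence.

Smoothed best responses are familiar from quantal response equilibrium \citep{MP1995}. \citet{EMMZ2020} prove that the best Lipschitz constant, from the sup norm to total variation, of a random choice among the $\delta$-maximizers of $m$ numbers is of order $\delta^{-1}\log m$. The one-level case of Lemma~\ref{lem:softmax} is their upper bound, obtained here with a different formula. Choosing along a tree is the idea of nested logit \citep{McF1978}, and \citet{BCLL2019} use regularization on trees to control movement costs. Our problem has two further features: the rule must reproduce a prescribed aggregate, and a lower bound must move the aggregate, in which individual changes may cancel.

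We deal with the first feature by a separation argument in the tradition of \citet{Strassen1965} and \citet{Artstein1983}. For the second we correlate choices with hidden random signs, an idea from the fingerprinting method in differential privacy; see \citet{SU2017}. The functional $\gamma$ is a variant of the chaining functionals of \citet{Talagrand2005}. Lemma~\ref{lem:tree} is his partitioning argument, in the form presented by \citet[Chapter 6]{vH2016}, adapted to our exponents.

\section{Appendix}\label{sec-appendix}

\subsection{Technical preparations}

We use two standard selection facts \citep[Chapter 18]{AB2006}. Consider a correspondence with closed graph and nonempty values, from a Polish space to a compact metric space. It has a sequence of Borel selections that is dense in each value. It also has a Borel selection that maximizes a given continuous function on each value.

\begin{lem}\label{lem:sampling}
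The function $\kappa$ is nonincreasing, $\kappa(n)\to0$, and $\kappa(n)\ge c/\sqrt n$. For any profile $g^n$, the variable $\widehat W=W(s(x),s(g^n))$ satisfies
\[
\bE\widehat W\le4\kappa(n),\qquad \bP\bigl(\widehat W>4\kappa(n)+y\bigr)\le e^{-2ny^2}.
\]
\end{lem}

\begin{proof}
The measure $\widehat\tau_{n+1}$ is the average of the empirical measures that omit one draw, so $\kappa$ is nonincreasing by convexity. Partition $A$ into $M$ Borel sets of diameter at most $r$. Bounding the variance of the mass of each set and using the Cauchy--Schwarz inequality gives, for every profile,
\begin{equation}\label{eq:crude}
\bE\widehat W\le r+\sqrt{M/n}.
\end{equation}
Hence $\kappa(n)\to0$.\footnote{Inequality \eqref{eq:crude} needs only pairwise independence. The ex post statements in Theorems~\ref{thm:main1}(i) and~\ref{thm:exact} therefore also hold for the pairwise independent realizations of \citet{CWX2024}.} The uniform measure on two points at distance $1$ gives $\kappa(n)\ge c/\sqrt n$.

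Next, $W$ is induced by a norm on signed measures of total mass zero. Write $\mu_i=g^n(i)$. Draw $J=(J_1,\dots,J_n)$ uniformly from $I_n^n$, and then draw $y_k\sim\mu_{J_k}$ independently. The $y_k$ are independent with law $s(g^n)$, so $Z=\sum_k(\delta_{y_k}-s(g^n))$ has expected norm at most $n\kappa(n)$. Therefore $Z-\bE[Z\mid J]=\sum_k(\delta_{y_k}-\mu_{J_k})$ has expected norm at most $2n\kappa(n)$.

Given $J$, the terms of this sum are independent and centered. By Jensen's inequality, keeping only one term for each distinct index does not increase the expected norm. What remains has the law of $\sum_i\mathbf 1\{i\text{ occurs in }J\}(\delta_{x_i}-\mu_i)$, with $x$ independent of $J$. Each indicator has mean $1-(1-1/n)^n\ge\frac12$, so Jensen's inequality in $J$ gives $\frac n2\bE\widehat W\le2n\kappa(n)$. The tail bound is the bounded differences inequality, since changing one action changes $\widehat W$ by at most $1/n$.
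\end{proof}

\begin{lem}\label{lem:regret}
\leavevmode
\begin{itemize}
\item[(a)] Let $\tau\in\cM(A)$ and $Z_i=2\omega_{u_i}\bigl(W(s(x),\tau)+1/n\bigr)$. Then
\[
|\widehat\Delta_i-R(u_i,x_i,\tau)|\le Z_i,\qquad |\Delta_i-R(u_i,g^n(i),\tau)|\le\bE Z_i .
\]
\item[(b)] Suppose that $\nu_n\to\nu$ and $s(g^n)\to\tau$ along a sequence of values of $n$. Along that sequence, asymptotic optimality ex ante and ex post are equivalent, respectively, to
\[
\frac1n\sum_i1\wedge R(u_i,g^n(i),\tau)\to0\quad\text{and}\quad
\frac1n\sum_i\int1\wedge R(u_i,a,\tau)\,g^n(i,\mathrm{d}a)\to0 .
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from $W(s(b,x_{-i}),s(x))\le1/n$. For (b), the definition of $\varepsilon=\varepsilon(G_n,g^n)$ and Markov's inequality give $\varepsilon^2\le\frac1n\sum_i1\wedge\Delta_i\le2\varepsilon$, and the same holds ex post. By (a), it suffices to show that $\frac1n\sum_i1\wedge\bE Z_i\to0$. We have $W(s(x),\tau)\to0$ in probability by \eqref{eq:crude}. A compact subset of $\cU_A$ is bounded and equicontinuous, so $\bE Z_i\to0$ uniformly over the players whose payoff functions lie in it. Tightness of $\{\nu_n\}$ completes the proof.
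\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}

We first construct a stable way of choosing an approximate maximizer.

\begin{lem}\label{lem:softmax}
There is an absolute constant $C_0$ with the following property. For every finite nonempty $T\subset A$ and every $\delta>0$, there is a map $\Sigma\colon\bR^T\to\cM(T)$ such that $\Sigma(f)$ is concentrated on $\{t:f(t)\ge\max f-\delta\}$ and
\[
W(\Sigma(f),\Sigma(f'))\le C_0\,\gamma(T)^{3/2}\delta^{-1}\|f-f'\|_\infty .
\]
\end{lem}

\begin{proof}
We may assume that $|T|\ge2$ and, after rescaling $f$, that $\delta=\gamma:=\gamma(T)$.

\noindent\textbf{Step 1: one node.} Let $m\ge2$ and $q=3+\log m$. For $x\in\bR^m$ define $V(x)$ by
\[
\sum_j y_j^q=1,\qquad y_j=(1+x_j-V(x))_+ .
\]
There is a unique solution, it satisfies $V(x)\ge\max_jx_j$, and it is $C^2$ by the implicit function theorem. Its gradient is the probability vector $p_j=y_j^{q-1}/Z$, where $Z=\sum_jy_j^{q-1}\ge1$. If $p_j>0$, then $x_j>V(x)-1$.

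Along a $C^1$ curve we have $\dot V=\sum_jp_j\dot x_j$. Put $\sigma^2=\sum_jp_j(\dot x_j-\dot V)^2$. Differentiating $p$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:node}
\sum_j|\dot p_j|\le\frac{2q}{Z}\sum_jy_j^{q-2}|\dot x_j-\dot V|
\le2q\sigma\Bigl(\sum_jy_j^{q-3}\Bigr)^{1/2}\le C\sigma\log m .
\end{equation}
The last step uses H\"older's inequality, which gives $\sum_jy_j^{q-3}\le m^{3/q}\le e^3$.

\noindent\textbf{Step 2: the tree.} Take a partition tree attaining $\gamma$, and put $\ell_v=(\diam(v)\log m_v)^{2/3}$. Define values from the leaves upward by $V_{\{t\}}=f(t)$ and $V_v=\ell_vV\bigl((V_z/\ell_v)_z\bigr)$, where $z$ runs over the children of $v$. Descend randomly from the root, moving from $v$ to $z$ with probability $p_{vz}=\partial V_v/\partial V_z$. Let $\Sigma(f)$ be the law of the final point $t$. We have $V_T\ge\max f$, and the step from $v$ lowers the value by less than $\ell_v$. Hence $f(t)\ge\max f-\gamma$.

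Now move $f$ in a direction $h\in\bR^T$. Since $\dot V_v=\sum_zp_{vz}\dot V_z$, the derivatives $\dot V_v$ form a martingale along the descent, with final value $h(t)$. Let $\sigma_v^2$ be its conditional variance at $v$. Then $\bE\sum_{v\ni t}\sigma_v^2\le\|h\|_\infty^2$.

Let $\psi$ be $1$-Lipschitz, and let $\psi_z$ be the mean of $\psi(t)$ for a descent started at $z$. By the product rule, the derivative of $\int\psi\rmd\Sigma(f)$ is $\sum_v\bP(t\in v)\sum_z\dot p_{vz}\psi_z$. For each $v$, the numbers $\dot p_{vz}$ sum to zero and the numbers $\psi_z$ differ by at most $\diam(v)$. By \eqref{eq:node}, the absolute value of the derivative is at most
\[
C\,\bE\sum_{v\ni t}\frac{\diam(v)\log m_v}{\ell_v}\,\sigma_v
=C\,\bE\sum_{v\ni t}\ell_v^{1/2}\sigma_v\le C\gamma^{1/2}\|h\|_\infty .
\]
Integrating along the segment from $f$ to $f'$ proves the lemma.
\end{proof}

We turn to the theorem. Put $\delta=\Psi(\eta)$ and choose $T$ with $r(T)+\sqrt\eta\,\gamma(T)^{3/4}\le2\delta$. Let $r=r(T)$ and $K=4C_0\gamma(T)^{3/2}/\delta$, so that $r\le2\delta$ and $K\eta\le16C_0\delta$. Abbreviate $R(u,a)=R(u,a,\tau^*)$, which is $2$-Lipschitz in $u$, and set
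\[
F(u,t)=\{a\in A: d(a,t)\le r,\ R(u,a)\le2\delta\}.
\]
A player will first draw $t\in T$ in a Lipschitz way and then take an action in $F(u,t)$. The main task is to do this with aggregate exactly $\tau^*$.

\noindent\textbf{Step 1: the attainable aggregates.} Let $\cP$ be the set of $K$-Lipschitz maps $p\colon\cU_A\to(\cM(T),W)$ such that $p(u)(t)=0$ whenever $F(u,t)=\emptyset$. This set is convex. By the Arzel\`a--Ascoli theorem, every sequence in $\cP$ has a subsequence converging pointwise to an element of $\cP$.

Let $\cQ$ be the set of probability measures on the closed set $\{(u,t,a):a\in F(u,t)\}$ whose $(u,t)$-marginal is $\nu(\mathrm{d}u)p(u)(\mathrm{d}t)$ for some $p\in\cP$. It is convex. It is tight because the first marginal is fixed and $T\times A$ is compact. It is weakly closed by the compactness of $\cP$ and dominated convergence. Hence the set $\mathcal C$ of $A$-marginals of measures in $\cQ$ is convex and compact.

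\noindent\textbf{Step 2: $\tau^*\in\mathcal C$.} Fix a continuous $h\colon A\to\bR$ and put $h^*(u)=\max\{h(b):R(u,b)=0\}$. Since $\tau^*$ comes from an equilibrium, $\int h\rmd\tau^*\le\int h^*\rmd\nu$. With the convention $\inf\emptyset=\infty$, define
\[
H(u,a)=\min\Bigl\{\delta,\ \ 2\delta-R(u,a),\ \ \inf_{b:\,h(b)>h(a)}R(u,b)\Bigr\}.
\]
This function has three properties:
\begin{itemize}
\item it is $2$-Lipschitz in $u$;
\item it equals $\delta$ when $a$ maximizes $h$ on $\{b:R(u,b)\le\delta\}$;
\item if $H(u,a)>0$, then $R(u,a)<2\delta$ and $h(a)\ge h^*(u)$.
\end{itemize}
Let $f_u(t)=\sup\{H(u,a):d(a,t)\le r\}$, so that $\max_tf_u(t)=\delta$. Apply Lemma~\ref{lem:softmax} with $\delta/2$ in place of $\delta$, and put $p(u)=\Sigma(f_u)$. This map is $K$-Lipschitz. If $p(u)(t)>0$, then $f_u(t)>0$, so $F(u,t)$ contains an action $a$ with $h(a)\ge h^*(u)$. In particular $p\in\cP$. Combining $p$ with a Borel selection that maximizes $h$ on the nonempty sets $F(u,t)$, we obtain $\tau\in\mathcal C$ with
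\[
\int h\rmd\tau\ge\int h^*\rmd\nu\ge\int h\rmd\tau^* .
\]
Since $h$ was arbitrary, the separation theorem gives $\tau^*\in\mathcal C$.

\noindent\textbf{Step 3: the rule.} Take a measure in $\cQ$ with $A$-marginal $\tau^*$ and disintegrate it as $\nu(\mathrm{d}u)\,p(u)(\mathrm{d}t)\,k(u,t)(\mathrm{d}a)$, with $p\in\cP$. After changing $k$ on a null set by means of a Borel selection, we may assume that $k(u,t)$ is concentrated on $F(u,t)$ whenever this set is nonempty. Then
\[
\phi_\eta(u)=\sum_{t\in T}p(u)(t)\,k(u,t)
\]
is a direct rule for $\tau^*$ with tolerance $2\delta$. Since $W(\phi_\eta(u),p(u))\le r$ and $W\le1$,
\[
W(\phi_\eta(u),\phi_\eta(u'))\le2r+(K+1)\,(1\wedge\|u-u'\|).
\]
Integrating over couplings of $\nu$ and $\nu'$ bounds the left side of \eqref{eq:stable} by $2r+(K+1)\eta$. This is at most $C\delta$, because $\eta\le4\delta$ by \eqref{eq:psi-basic}.

\noindent\textbf{Step 4: the finite-player games.} In (i), the summaries converge to $\tau^*$ by \eqref{eq:stable}, and both averages in Lemma~\ref{lem:regret}(b) are at most $2\Psi(\eta_n)\to0$. In (ii), Lemma~\ref{lem:regret}(a) with $\tau=\tau^*$ gives $\widehat\Delta_i\le2\Psi(\eta)+Z$ and $\Delta_i\le2\Psi(\eta)+\bE Z$ for every $i$, where $Z=2(\widehat W+C\Psi(\eta)+1/n)$. Lemma~\ref{lem:sampling} now yields both bounds. \qed

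\subsection{Proof of Theorem~\ref{thm:main2}}

The upper bound follows from Theorem~\ref{thm:main1}(ii) and the monotonicity of $\kappa$. For the lower bound we find a well separated tree of actions (Lemma~\ref{lem:tree}), design a perturbation for one node (Lemma~\ref{lem:step}), and assemble these perturbations into a game (Proposition~\ref{prop:lower}).

For an internal node $v$ of a partition tree, let $r_v$ be the smallest distance between two different children of $v$. Call the tree \emph{separated} if $r_z\le r_v/2$ whenever $z$ is an internal child of $v$. Its \emph{value} is
\[
\min_t\sum_{v\ni t}(r_v\log m_v)^{2/3},
\]
where $t$ runs over the points of the root. Let $\beta(T)$ be the largest value of a separated partition tree of a nonempty subset of $T$.

\begin{lem}\label{lem:tree}
If $T$ is finite and has diameter $1$, then $\gamma(T)\le C\beta(T)$.
\end{lem}

\begin{proof}
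Let $\rho_k=8^{-k}$, let $B(x,\rho)$ denote a closed ball in $T$, and put $\beta_k(x)=\beta(B(x,\rho_k))$. We build nested partitions, starting from $\{T\}$ at level $0$, whose cells at level $k$ have diameter at most $2\rho_k$. To split a cell $E$ of level $k$, choose $t_1$ maximizing $\beta_{k+2}$ on $E$ and remove $E_1=E\cap B(t_1,\rho_{k+1})$. Repeat on the remainder to obtain $t_2$ and $E_2$, and so on. Write $j_k(x)=j$ if $x\in E_j$.

Let $x\in E_j$ with $j\ge2$. The greedy choice gives $\beta_{k+2}(t_i)\ge\beta_{k+2}(x)$ for $i\le j$. The balls $B(t_i,\rho_{k+2})$, $i\le j$, lie in $B(x,\rho_{k-1})$, have diameter at most $\frac14\rho_{k+1}$, and are at least $\frac34\rho_{k+1}$ apart. Joining optimal trees in these balls under a new root gives a separated tree. Hence
\[
\beta_{k-1}(x)\ge\bigl(\tfrac34\rho_{k+1}\log j_k(x)\bigr)^{2/3}+\beta_{k+2}(x).
\]
This also holds when $j_k(x)=1$. Summing over $k$, we get $\sum_k(\rho_k\log j_k(x))^{2/3}\le C\beta(T)$.

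We now turn the partitions, which eventually consist of singletons, into a partition tree. Put $n_{-1}=0$ and $n_l=2^{2^l}$ for $l\ge0$. Between $E$ and its pieces insert the nodes $E^l=\bigcup_{j>n_{l-1}}E_j$, so that $E^0=E$. The children of $E^l$ are $E^{l+1}$ and the sets $E_j$ with $n_{l-1}<j\le n_l$. Empty nodes and nodes with a single child are suppressed. For such $j$, a point of $E_j$ passes through $E^0,\dots,E^l$, at a cost of at most
\[
\sum_{i\le l}\bigl(2\rho_k\log(n_i+1)\bigr)^{2/3}\le C(\rho_k2^l)^{2/3}\le C\rho_k^{2/3}+C(\rho_k\log j)^{2/3}.
\]
Thus $\gamma(T)\le C(1+\beta(T))$. Two points at distance $1$ show that $\beta(T)\ge(\log2)^{2/3}$.
\end{proof}

\begin{lem}\label{lem:step}
Let $m\ge2$, $0<\theta\le\frac12$ and $c_1=1/70$. There are random variables $X,Y$ with finitely many values in $[-1,1]$, and a uniform sign $\xi$ independent of $X$, such that:
\begin{itemize}
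\item[(i)] $X$ and $Y$ have the same law, and the maximum of $m$ independent copies of $X$ has mean at least $c_1$;
\item[(ii)] $\bE[\xi\mid Y]=\theta Y$;
\item[(iii)] $|Y-X|\le2\theta/\log m$ and $|\bE[Y-X\mid Y]|\le\theta^2/\log m$.
\end{itemize}
\end{lem}

\begin{proof}
Let $J=\lceil\log m/(2\theta)\rceil$. Let $X$ have the law $P$ that gives the point $j/J$ a mass proportional to $(1-\theta)^{|j|}$, for $j=-J,\dots,J$. Since $1-\theta\ge e^{-2\theta}$, these weights lie in $[1/(2m),1]$. At least a quarter of the points lie in $[\frac12,1]$, so $\bP(X\ge\frac12)\ge1/(8m)$. As $P$ is symmetric, independent copies satisfy
\[
\bE\max_iX_i=\bE\bigl[\max_iX_i-X_1\bigr]\ge\tfrac12\,\bP(X_1\le0)\,\bP\bigl(\max_{i\ge2}X_i\ge\tfrac12\bigr)\ge\tfrac14(1-e^{-1/16})\ge c_1 .
\]

On the support of $P$ define
\[
q_+(y)=\frac{\theta}{P(y)}\sum_{z>y}zP(z),\qquad q_-(y)=\frac{\theta}{P(y)}\sum_{z\ge y}zP(z).
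\]
For $y\ge0$, both lie between $0$ and $\theta\sum_{j\ge0}(1-\theta)^j=1$. The same holds for $y<0$, because $q_+(y)=q_-(-y)$. Moreover $q_+(1)=q_-(-1)=0$, and
\[
q_-(y)-q_+(y)=\theta y,\qquad P(y)q_+(y)=P(y+1/J)\,q_-(y+1/J)\quad(y<1).
\]
Put $Y=X+\xi/J$ with probability $q_\xi(X)$, and $Y=X$ otherwise. The identities above give
\[
\bP(Y=y\mid\xi)=(1+\xi\theta y)P(y),\qquad
\bE[Y-X\mid Y=y]=\frac{q_-(y)-q_+(y)}{2J}=\frac{\theta y}{2J}.
\]
The remaining claims follow.
\end{proof}

\begin{prop}\label{prop:lower}
Suppose that a finite set $L\subset A$ has a separated partition tree with value $\beta>0$ and with $r_v\ge\rho>0$ for all $v$. Then $\cE(\eta,n)\ge c\min\{\rho,\sqrt\eta\,\beta^{3/4}\}$ for all $\eta$ and $n$.
\end{prop}

\begin{proof}
Put $\alpha=\frac1{100}\min\{\rho,\sqrt\eta\,\beta^{3/4}\}$ and $\zeta=2\cdot10^{-4}$. Give the internal nodes weights, from the root downward, by
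\[
w_v=\min\Bigl\{\frac{(r_v\log m_v)^{2/3}}{\beta},\ 1-\sum_{v'\supsetneq v}w_{v'}\Bigr\}.
\]
The weights sum to $1$ along every branch. If $w_v>0$, let $\theta_v=\alpha w_v/r_v$. Then $\theta_v\le w_v/100$, and
\begin{equation}\label{eq:increment}
\alpha w_v\,\frac{2\theta_v}{\log m_v}=\frac{2\alpha^2w_v^2}{r_v\log m_v}\le\frac{2\alpha^2\sqrt{w_v}}{\beta^{3/2}}\le\zeta\eta\sqrt{w_v}.
\end{equation}

\noindent\textbf{Step 1: random payoffs and their perturbation.} Write $\bar z$ for the parent of a node $z$, and let $\cN$ be the set of nodes $z$ with $w_{\bar z}>0$. We generate triples $(X_z,\xi_z,Y_z)$, $z\in\cN$, from the root downward, using fresh randomness at each node. We keep track of the sums
\[
M_L=0,\qquad M_z=M_{\bar z}+\alpha w_{\bar z}(Y_z-X_z).
\]
Call $z$ \emph{active} if $|M_{\bar z}|\le\eta/4$. Draw its triple from Lemma~\ref{lem:step} with parameters $(m_{\bar z},\theta_{\bar z})$, and reset $Y_z=X_z$ if $z$ is inactive. Write $X$, $\xi$ and $Y$ for the resulting families.

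The conditional law of $(X_z,\xi_z)$ given the earlier triples is a fixed product law, whether or not $z$ is active. So $X$ and $\xi$ are independent of each other and have independent coordinates. For the same reason, $Y$ has the law of $X$. For $t\in L$ define
\[
U_y(t)=\alpha\sum_{z\in\cN,\ z\ni t}w_{\bar z}\,y_z,\qquad
f_\xi(t)=\sum_{z\in\cN,\ z\ni t}r_{\bar z}\,\xi_z .
\]
We have $|U_X|,|U_Y|\le\alpha$. The stopping rule and \eqref{eq:increment} give
\begin{equation}\label{eq:close}
\|U_Y-U_X\|_\infty\le\eta/2 .
\end{equation}
If two points lie in different children of $v$, their values of $f_\xi$ differ by at most $2(r_v+r_v/2+\cdots)=4r_v$. So $f_\xi$ is $4$-Lipschitz on $L$. Finally, descend the tree by always moving to a child with the largest $Y_z$. Whether this descent reaches $v$ is independent of the values at the children of $v$, so Lemma~\ref{lem:step}(i) gives
\begin{equation}\label{eq:max}
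\bE\max_{t\in L}U_Y(t)\ge c_1\alpha .
\end{equation}

\noindent\textbf{Step 2: good actions are correlated with the signs.} We claim that
\begin{equation}\label{eq:correlation}
\bE[f_\xi(t)\mid Y]\ge U_Y(t)-c_1\alpha/4\qquad\text{for all }t\in L .
\end{equation}
The joint mass function of the triples is a product over $z$ of two factors. The first is the mass of $Y_z$, which does not depend on whether $z$ is active. The second is the conditional mass of $(X_z,\xi_z)$ given $Y_z$ and the status of $z$. Therefore, conditionally on all of $Y$, the pairs $(X_z,\xi_z)$ are still generated from the root downward by these conditional laws.

Condition on $Y$ and follow the branch leading to $t$. By Lemma~\ref{lem:step}(iii) and \eqref{eq:increment}, the increment of $M$ below $v$ is at most $\zeta\eta\sqrt{w_v}$ in absolute value, and its mean given the past is at most $\zeta\eta w_v$ in absolute value. The final value of $M$ is thus a martingale term of variance at most $(\zeta\eta)^2$ plus a term bounded by $\zeta\eta$. Its mean absolute value is at most $2\zeta\eta$.

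If some node of the branch is inactive, then $M$ stays constant from there on and ends outside $[-\eta/4,\eta/4]$. By Markov's inequality, this has conditional probability at most $8\zeta<c_1/4$. Lemma~\ref{lem:step}(ii) and the identity $r_v\theta_v=\alpha w_v$ give
\[
\bE[f_\xi(t)\mid Y]=\alpha\sum_{z\in\cN,\ z\ni t}w_{\bar z}\,Y_z\,\bP(z\text{ is active}\mid Y),
\]
and \eqref{eq:correlation} follows.

\noindent\textbf{Step 3: the game.} For each value $y$ of $X$, let $u_y(a,\tau)=\max_{t\in L}\{U_y(t)-d(a,t)\}$. Distinct points of $L$ are at least $\rho\ge2\alpha$ apart, so $u_y$ agrees with $U_y$ on $L$. It attains its maximum at some $t(y)\in L$. Fix $a_0\in L$ and let $\psi(a)=1\wedge2d(a,a_0)$, which has minimum $0$ and maximum $1$. With $h=c_1\alpha/32$, define
\begin{gather*}
\tau^*=\tfrac12\delta_{a_0}+\tfrac12\Law(t(X)),\qquad
u^\circ(a,\tau)=\psi(a)\bigl(W(\tau,\tau^*)-h\bigr),\\
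\nu=\tfrac12\delta_{u^\circ}+\tfrac12\Law(u_X),\qquad
\nu_\xi=\tfrac12\delta_{u^\circ}+\tfrac12\Law(u_Y\mid\xi).
\end{gather*}
A large game with distribution $\nu$ is Lipschitz. It has $\tau^*$ as an equilibrium action distribution, with $u^\circ$ playing $a_0$ and $u_y$ playing $t(y)$. Each $\nu_\xi$ is concentrated on the finite set $S$. Since $X$ is independent of $\xi$, \eqref{eq:close} gives $D(\nu_\xi,\nu)\le\eta/4$. Hence $\nu$ and every $\nu_\xi$ are limits of the distributions of admissible games $G_N$ with $N\to\infty$.

\noindent\textbf{Step 4: every rule fails.} Let $\phi$ be a direct rule for $\tau^*$, and suppose that its error is at most some $\varepsilon<h/2$ in all admissible games. Since $\tau^*(L)=1$, we have $\phi(u)(L)=1$ for all $u\in S$. The regret of a player with characteristic $u_y$ is therefore $\max U_y-\int U_y\rmd\phi(u_y)\le2\alpha$, whatever the others do. Games converging to $\nu$ show that the regret of $u_X$ exceeds $\varepsilon$ with probability at most $2\varepsilon$. Its mean is thus at most $\varepsilon+4\alpha\varepsilon\le c_1\alpha/4$, and the same holds for $u_Y$. Together with \eqref{eq:max} and \eqref{eq:correlation}, this gives
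\[
\bE\int f_\xi\rmd\phi(u_Y)\ge c_1\alpha/2 .
\]

Put $\tau_\xi=\int\phi\rmd\nu_\xi$, so that $\tau_\xi-\tau^*=\frac12\bigl(\bE[\phi(u_Y)\mid\xi]-\bE\phi(u_X)\bigr)$. The function $f_\xi$ extends to a $4$-Lipschitz function on $A$, and $\bE f_\xi(t)=0$ for $t\in L$. Hence
\[
4\,\bE\,W(\tau_\xi,\tau^*)\ge\bE\int f_\xi\rmd(\tau_\xi-\tau^*)=\tfrac12\,\bE\int f_\xi\rmd\phi(u_Y)\ge8h .
\]
Fix $\xi$ with $W(\tau_\xi,\tau^*)\ge2h$, and let $p=\int\psi\rmd\phi(u^\circ)$. By Lemmas~\ref{lem:sampling} and~\ref{lem:regret}(a), the regret of the players with characteristic $u^\circ$ tends to $ph$ in games converging to $\nu$. It tends to at least $(1-p)h$ in games converging to $\nu_\xi$. One of these numbers is at least $h/2>\varepsilon$, and these players make up half of the population in the limit. This contradiction proves that $\cE(\eta,n)\ge h/2$.
\end{proof}

We can now prove the lower bound in Theorem~\ref{thm:main2}, one term at a time.

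\noindent\textbf{The term $\Psi(\eta)$.} Let $\rho=\Psi(\eta)/2$. Extend a pair of points at distance $1$ to a maximal set $T$ with mutual distances at least $\rho$. Then $r(T)\le\rho$, so \eqref{eq:psi} forces $\sqrt\eta\,\gamma(T)^{3/4}\ge\rho$. By Lemma~\ref{lem:tree}, $\sqrt\eta\,\beta(T)^{3/4}\ge c\rho$. Every separated tree in $T$ has $r_v\ge\rho$, so Proposition~\ref{prop:lower} gives $\cE(\eta,n)\ge c\Psi(\eta)$.

\noindent\textbf{The term $\kappa(n)$.} Let $N\ge n$ and let $\tau^*$ attain $\kappa(N)$. Let $a_1$ be one of two points at distance $1$. The functions $d(\cdot,a_1)$ and $1-d(\cdot,a_1)$ take values in $[0,1]$ and have maximum $1$. One of them, say $\psi$, satisfies $\int\psi\rmd\tau^*\le\frac12$. Give every player, in both $G$ and $G_N$, the payoff function $u(a,\tau)=\psi(a)W(\tau,\tau^*)$. Then $\tau^*$ is an equilibrium action distribution, and every direct rule has $\phi(u)=\tau^*$.

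Let $\psi(b)=1$ and $W_i=W(s(b,x_{-i}),\tau^*)$. This variable is independent of $x_i$ and within $1/N$ of $W(s(x),\tau^*)$. So every player has
\[
\Delta_i\ge\bE W_i-\tfrac12\bigl(\bE W_i+1/N\bigr)\ge\tfrac12\kappa(N)-1/N .
\]
Since $\kappa(N)\ge c/\sqrt N$, the right side is at least $\kappa(N)/4$ for all $N\ge N_0$, where $N_0$ is an absolute constant. Taking $N=\max\{n,N_0\}$, and using $\kappa(n)\le1$ when $n<N_0$, we obtain $\cE(\eta,n)\ge c\kappa(n)$. \qed

\subsection{Proof of Corollary~\ref{cor}}

We first show that, for all $\rho\in(0,1]$ and all integers $K\ge1$,
\begin{equation}\label{eq:entropy}
\tfrac14\min\Bigl\{\rho,\sqrt{\eta\rho\log N(\rho)}\Bigr\}\le\Psi(\eta)\le2^{-K}+2\sqrt\eta\,\Bigl(\sum_{j=1}^K\bigl(2^{-j}\log N(2^{-j})\bigr)^{2/3}\Bigr)^{3/4}.
\end{equation}
For the upper bound, let $T_j$ be a maximal set with mutual distances at least $2^{-j}$, and take $T=T_K$. At stage $j=1,\dots,K$, split each current cell of $T$ according to a nearest point of $T_j$. A cell split at stage $j$ has diameter at most $2^{2-j}$ and at most $N(2^{-j})$ children.

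For the lower bound, suppose that $r(T)<\rho/4$. Then $T$ contains $N(\rho)$ points at mutual distances at least $\rho/2$. In any partition tree, move repeatedly to a child containing the most of these points, until only one remains. The nodes left on the way have diameter at least $\rho/2$ and satisfy $\sum\log m_v\ge\log N(\rho)$. Since $x\mapsto x^{2/3}$ is subadditive, $\gamma(T)\ge(\frac\rho2\log N(\rho))^{2/3}$. This proves \eqref{eq:entropy}.

(i) The tree on $A$ with one internal node gives $\Psi(\eta)\le\sqrt{\eta\log m}$. With \eqref{eq:psi-basic}, and \eqref{eq:entropy} at $\rho=1$, we get $\Psi(\eta)\asymp1\wedge\sqrt{\eta\log m}$. By \eqref{eq:crude}, $\kappa(n)\le1\wedge\sqrt{m/n}$. The uniform measure gives $\kappa(n)\ge\frac m{2n}\bE|Z|$, where $Z$ is a centered binomial variable with variance $\sigma^2\ge n/(2m)$. By H\"older's inequality and $\bE Z^4\le3\sigma^4+\sigma^2$, we have $\bE|Z|\ge\sigma^3(\bE Z^4)^{-1/2}\ge\frac12\min\{\sigma,\sigma^2\}$. So $\kappa(n)\asymp1\wedge\sqrt{m/n}$.

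(ii) Comparing volumes gives $N(\rho)\le(1+1/\rho)^k$ and $N(1/4)\ge2^k$. Use \eqref{eq:psi-basic}, and \eqref{eq:entropy} with $\rho=1/4$ and $K\to\infty$.

(iii) If $p<1$, the series in \eqref{eq:entropy} converges, and \eqref{eq:psi-basic} is the matching lower bound. If $p>1$, take $\rho$ and $2^{-K}$ of order $\eta^{1/(1+p)}$.

(iv) Let $T$ consist of the points whose coordinates from $K$ on equal $1$, so that $r(T)=2^{-K}$. Splitting by successive coordinates gives a separated tree with $r_v=\diam(v)\ge2^{-K}$ and with sum $K(\log2)^{2/3}$ along every branch. The choice $K=\lceil\log_2(1/\eta)\rceil$ gives the upper bound. For $K=\lceil\frac14\log_2(1/\eta)\rceil$, Proposition~\ref{prop:lower} gives the matching lower bound on $\lim_n\cE(\eta,n)$, and this limit is at most $C\Psi(\eta)$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}

We show that each of (a), (b) and (c) is equivalent to the following condition:
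\begin{equation}\label{eq:star}
\text{for every }\pi\in\Pi,\qquad R(u,\mu,\tau_\pi)=0\ \text{ for $\pi$-almost all }(u,\mu).
\end{equation}

\noindent\textbf{Step 1: statements (a) and (b).} Given an approximating sequence, let $\pi_n=\frac1n\sum_i\delta_{(u_i,\overline g(u_i))}$. These measures are tight, and their limit points lie in $\Pi$. Conversely, every $\pi\in\Pi$ is the limit of $\pi_n$ for some approximating sequence. To see this, take points $z_1,z_2,\dots\in\Gamma$ whose empirical measures converge to $\pi$ (almost every independent sample will do), and replace $z_i$ by a point of the graph of $\overline g|_S$ within distance $1/i$.

Suppose that $\pi_n\to\pi$ along a subsequence. Then $s(\overline g\circ G_n)\to\tau_\pi$. The two averages in Lemma~\ref{lem:regret}(b) are the $\pi_n$-integrals of the bounded continuous functions $1\wedge R(u,\mu,\tau_\pi)$ and $\int1\wedge R(u,a,\tau_\pi)\,\mu(\mathrm{d}a)$. Each function vanishes exactly where $R(u,\mu,\tau_\pi)=0$. So either kind of asymptotic optimality holds along the subsequence if and only if $\pi$ satisfies \eqref{eq:star}. Hence (a) and (b) are both equivalent to \eqref{eq:star}.

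\noindent\textbf{Step 2: statement (c).} Clearly (c) implies \eqref{eq:star}. For the converse, take Borel selections $k_j$ of $\Gamma$ that are dense in each section, and let $\pi^j\in\Pi$ be the law of $(u,k_j(u))$. Fix $\pi\in\Pi$ and apply \eqref{eq:star} to $(1-\frac1l)\pi+\frac1l\pi^j$. Letting $l\to\infty$, we find that $R(u,k_j(u),\tau_\pi)=0$ for $\nu$-almost all $u$. Now let $j$ vary, and let $\tau_\pi$ run through a countable dense subset of $\cT$. Continuity of $R$ gives (c).

\noindent\textbf{Step 3: continuity.} Since $\cM(A)$ is compact, $\overline g|_S$ is continuous at $u$ if and only if $\Gamma(u)=\{\overline g(u)\}$. If this holds almost everywhere, then $\cT=\{\tau^*\}$ and (c) follows. Otherwise, by separability of $C(A)$, there are $j$ and $h\in C(A)$ such that $\int h\rmd k_j(u)>\int h\rmd\overline g(u)$ on a set of positive $\nu$-measure. Using $k_j$ on this set and $\overline g$ elsewhere gives an element of $\cT$ other than $\tau^*$. Under \eqref{eq:star}, every $\tau_\pi$ is an equilibrium action distribution, obtained when characteristic $u$ plays $\bE_\pi[\mu\mid u]$. The convex set $\cT$ therefore contains the required segment. \qed

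\end{document}
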